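\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Flip}{\operatorname{Flip}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{Solving polynomial differential equations over unbounded domains\\ in square-root space and linear parallel time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pouly and Gra\c{c}a proved that the solution of a polynomial differential equation $y'=p(y)$ can be computed to $n$ bits in time polynomial in $n$ and in a pseudo-length $\Lambda$ of the solution curve, and exponential in the dimension. We strengthen this theorem, under the same hypotheses, by bounding memory and parallel time.

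Let $N$ be the sum of $n$, $\Lambda$ and the size of the input. For fixed dimension and degree, we show that $O(\sqrt{\Lambda\log\Lambda}+\log^{4/3}N)$ bits of memory suffice. By comparison, a step-by-step method uses about $\Lambda+n$ bits to hold a single intermediate state. We also obtain polynomial time together with memory $O(\Lambda+\log^2N)$, and circuits of polynomial size and depth $O(\Lambda+\log^2N)$. In general, the time and the size in these last two results are polynomial in all parameters, including the dimension. No stability is assumed, and $\Lambda$ need not be known in advance.
\end{abstract}

\section{Introduction}

We study the resources needed to solve a polynomial initial value problem (PIVP)
\begin{equation}\label{eq:pivp}
y'=p(y),\qquad y(0)=y_0\in\Q^d,
\end{equation}
where $p$ is a nonzero vector of polynomials with rational coefficients. Given $p$, $y_0$, a rational $t\ge0$ and an integer $n\geq 1$, we want $y(t)$ with error at most $2^{-n}$. The only assumption is that $y$ exists on $[0,t]$.

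Let $k=\max(2,\deg p)$, and let $\Sigma p$ be the largest sum of the absolute values of the coefficients of a component of $p$. The main theorem of Pouly and Gra\c{c}a \cite{PG16} bounds the bit complexity of this problem by
\[
\poly\big(k,\Len(0,t),\log\norm{y_0},\log\Sigma p,n\big)^d,
\quad
\Len(0,t)=\int_0^t\Sigma p\max(1,\norm{y(u)})^k\,du .
\]
We use a variant of this pseudo-length, essentially the quantity called Int in \cite{PG16}:
\begin{equation}\label{eq:Lambda}
\Lambda=2+\int_0^t k\,\Sigma p\max(1,\norm{y(u)})^{k-1}\,du\ \le\ 2+k\Len(0,t).
\end{equation}
We write $s$ for the sum of $d$, $k$ and the number of monomials of $p$. We write $N$ for the sum of $n$, $s$, $\Lambda$ and the bit length of $(p,y_0,t)$.

\subsection{Why space and parallel time?}

An early error can be amplified by a factor $2^{\Theta(\Lambda)}$ before time $t$. For this reason the algorithm of \cite{PG16} makes about $\Lambda$ steps and carries about $\Lambda+n$ bits per coordinate from each step to the next. For a chaotic system it looks as if every rigorous method must store these bits, and must wait at each step for arithmetic on numbers of this length. We show that neither is necessary.

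\subsection{A note on general simulations}

Williams \cite{Wil25} showed that a multitape Turing machine running in time $T$ can be simulated in space $O(\sqrt{T\log T})$. One might hope to apply this to a known solver. However, a solver which writes $\Lambda$ states of $\Lambda+n$ bits has $T\ge\Lambda(\Lambda+n)$. The resulting space bound is then at least $\Lambda$, and at least $\sqrt n$. To do better, we use the analyticity of the flow to separate its leading bits from the others.

\subsection{Contributions}

Our main result is Theorem~\ref{th:main}. It states that $y(t)$ can be computed to $n$ bits
\begin{itemize}
\item in time $\poly(N)$ and, simultaneously, space $O(d\Lambda+d^2\log^2N)$;
\item by Boolean circuits of size $\poly(N)$ and depth $O(\Lambda\log s+\log^2N)$;
\item in space $O\big(\sqrt{d\Lambda\log(s\Lambda)}+d\log(s\Lambda)+\log^2N\big)$;
\item in space $O(\sqrt{\Lambda\log\Lambda}+\log^{4/3}N)$ when $d$ and $k$ are bounded.
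\end{itemize}
The first item gives the polynomial running time of \cite{PG16}, with an exponent independent of $d$ and with memory polylogarithmic in $n$. The second says that, for a fixed system, each unit of length costs a constant number of Boolean gate delays. The last two algorithms use less memory, but they do not run in polynomial time. Note that the last bound is below $\log^2N$ even on a fixed time interval.

All four algorithms first compute a \emph{guide}, which is a table of points of a rescaled solution, accurate to $O(\Lambda+\log k)$ bits. Given a guide, any further accuracy is obtained by summing one power series in an auxiliary parameter. Long guides are built from short ones by the same refinement. A short guide depends only on the leading bits of its starting point. The remaining bits enter through a polynomial, so they can be handled modulo one small prime at a time.

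\subsection{Related work}

The bound of \cite{PG16} improved on \cite{BGP12}. It was extended to real coefficients in \cite{Pou16}, and related bounds for analytic equations are in \cite{KST18,Thi18}. It is one half of the characterization of polynomial time by curves of polynomial length \cite{BGP17}. If only time is of interest, the exponential dependence on $d$ can also be avoided with the usual recurrences for Taylor coefficients \cite{JZ05}.

Less is known about space. Logarithmic space and NC are studied in computable analysis in \cite{KO14}, and for analytic functions in \cite{KST16}. Mezzarobba \cite{Mez12} solves linear equations in quasi-linear time and space $O(n)$. Blanc and Bournez \cite{BB24} obtain polynomial space over exponentially long times, under a robustness hypothesis which bounds the precision needed. Okada and Kijima \cite{OK23} ask whether chaotic sequences can be computed in sublinear space, and treat the tent map with a random initial point. We know of no earlier worst-case space bound for \eqref{eq:pivp} which is sublinear in the length.

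On a fixed short interval, polylogarithmic depth follows from Newton's iteration for power series \cite{BK78,BCO07}, and we do not claim this as new. Applying Newton's method to all time steps at once is also classical \cite{BZ89}, but the resulting problem is exponentially ill-conditioned for unstable systems \cite{Lu26}.

We borrow the following tools. Lemma~\ref{lem:shared} extends the tree evaluation algorithm of Cook and Mertz \cite{CM24} to gates with many inputs, and cutting time into blocks before applying that algorithm is the idea of \cite{Wil25}. Lemma~\ref{lem:euler} is Richardson extrapolation \cite{HNW93}. Lemma~\ref{lem:newton} is a discrete form of the iteration of \cite{BCO07}. The recursion which gives linear depth is modelled on the half-gcd algorithm \cite{Sch71}.

\begin{example}[Lorenz system]
Consider
\[
y_1'=10(y_2-y_1),\qquad y_2'=y_1(28-y_3)-y_2,\qquad y_3'=y_1y_2-\tfrac83y_3
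\]
with a fixed rational initial point and an integer $t\ge2$. The solution is bounded, so $\Lambda=\Theta(t)$.
\begin{itemize}
\item The algorithm of \cite{PG16} stores numbers of $\Theta(t+n)$ bits.
\item Theorem~\ref{th:main} prints $n$ bits of $y(t)$ in space $O(\sqrt{t\log t}+\log^{4/3}n)$. It also gives circuits of polynomial size and depth $O(t+\log^2n)$.
\end{itemize}
\end{example}

\section{Preliminaries}

\subsection{Notations and basic facts}

We use the maximum norm on $\C^D$. The Jacobian matrix of $g$ is $\Jac g$, and $\F_q$ is the field of integers modulo a prime $q$. The vector $p$ is given as a list of monomials. Fractions need not be in lowest terms. To \emph{truncate} a real number is to cut its binary expansion, rounding towards zero. Implied constants are absolute unless we say that some parameters are bounded.

By Chebyshev's estimates, there is a constant $C$ such that, for every $L\ge1$, the product of the primes in $(L,CL]$ exceeds $2^{L+1}$. An integer of at most $L$ bits is therefore determined by its residues modulo these primes.

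\subsection{Complexity model}\label{sec:model}

Time and space refer to deterministic multitape Turing machines. The read-only input tape and the write-only output tape are not counted as space. Circuits are Boolean with fan-in two, unless stated otherwise. They are uniform, that is, constructible in logarithmic space from the format of the input. We use three standard facts.

First, call an operation \emph{elementary} if it has circuits of polynomial size and logarithmic depth. Sums and products of lists of integers, and integer division, are elementary \cite{CDL01,HAB02}. Hence so are Chinese remaindering, sums and products of lists of fractions or of univariate polynomials, and evaluation and interpolation over $\Q$ or over $\F_q$ for polynomially bounded $q$.

Second, a circuit of size $M$ and depth $h$ can be evaluated in space $O(h+\log M)$ \cite{Bor77}. In particular, elementary operations take logarithmic space and polynomial time.

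Third, a bounded number of algorithms with outputs of polynomial length can be composed without storing these outputs, by recomputing each bit when it is needed. The space bounds add up, and polynomial time is preserved. We always compose in this way unless we say that something is stored.

\subsection{Evaluating circuits in shared memory}

Composing many algorithms normally adds up their space. We now describe algorithms which can all use the same memory.

\begin{definition}[Register gate]
A register gate has Boolean inputs $x=(x_1,x_2,\dots)$. It is specified by a prime $q$, a map $\chi:\F_q\to\{0,1\}$ and a list of instructions acting on $v=(v_1,\dots,v_R)\in\F_q^R$. An instruction is either
\begin{itemize}
\item a \emph{load} $v_i:=v_i+ax_j$, where $a\in\F_q$, or
\item a \emph{move} $v:=\pi(v)$, where $\pi$ is a bijection which does not depend on $x$.
\end{itemize}
For every $x$, the final content of $v_1$ must be a polynomial $\Phi_x(\tau)$ of total degree less than $q-1$ in the initial content $\tau\in\F_q^R$. The value of the gate is $\chi(\Phi_x(0))$.
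\end{definition}

Consider a circuit made of register gates and Boolean gates (constants, NOT and AND). We say that it is \emph{described in space $K$} if, given the name of a gate, one can do the following in space $O(K)$: find its type, inputs and instructions, apply its moves and their inverses, and evaluate its map $\chi$. The description may depend on the input of the machine.

\begin{lemma}[Shared memory]\label{lem:shared}
Let a circuit with at most $M$ gates be described in space $K$. Assume that each register gate has at most $M$ instructions and satisfies $q,R\le M$ and $R\log(qR)=O(K)$. Assume that each path contains at most $h$ register gates, where $h\geq1$, and $O(h\log M)$ Boolean gates. Then the value of any gate can be computed in space $O(K+h\log M)$.
\end{lemma}

\begin{proof}
The shared memory consists of three bits and a string $W$ of $O(K)$ bits. For a gate $G$ and one of the three bits $c$, we define a recursive procedure $\Flip(G,c)$. It adds the value of $G$ to $c$ modulo $2$ and restores the rest of the shared memory, \emph{whatever that memory contains}. Let $u,u'$ be the other two bits. Constants and NOT gates are immediate.

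\emph{Products} (as in \cite{BC92}). Suppose that a procedure $\Pi$ adds a bit $e$ to $u$, and that $\Pi'$ adds a bit $e'$ to $u'$. Run $\Pi,\Pi',\Pi,\Pi'$, and add $uu'$ to $c$ before each of the four runs. This restores $u$ and $u'$, and adds to $c$
\[
uu'+(u+e)u'+(u+e)(u'+e')+u(u'+e')=ee' \pmod 2 .
\]
This handles AND gates. From now on, $G$ is a register gate.

\emph{Registers} (a similar shift appears in \cite{CP25}). Let $w$ be minimal with $2^w\ge q(R+1)$. Read $R+1$ blocks of $w$ bits of $W$ as integers $W_0,\dots,W_R$. Find $\theta<2^w$ such that
\[
(W_i+\theta)\bmod 2^w<q\lfloor 2^w/q\rfloor\qquad\text{for all }i.
\]
Such a $\theta$ exists, because each block excludes fewer than $q$ values. Let $v_i$ be the remainder of the left-hand side on division by $q$. We change $v_i$ by rewriting $W_i$ so that the quotient stays the same. Restoring the $v_i$ then restores $W$.

\emph{Loads} (as in \cite{BBC95}). Let $\iota$ be an involution of $\F_q$ and let $G_j$ be the gate which computes $x_j$. Do the following twice: apply $\iota$ to $v_i$ if $u=1$, then call $\Flip(G_j,u)$. This restores $u$, and its net effect is to apply $\iota$ exactly when $x_j=1$. Doing so with $v_i\mapsto-v_i$ and then with $v_i\mapsto a-v_i$ performs a load. We can thus run the instructions of $G$ forwards or backwards.

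\emph{Removing the initial content} (as in \cite{CM24}). For each $\xi\in\F_q^\times$, multiply $v_1,\dots,v_R$ by $\xi$, run the instructions, subtract $v_1$ from $v_0$, run the instructions backwards, and divide $v_1,\dots,v_R$ by $\xi$. Since $\deg\Phi_x<q-1$, we have $\sum_\xi\Phi_x(\xi\tau)=-\Phi_x(0)$. The only effect is therefore to add $\Phi_x(0)$ to $v_0$. We can subtract it in the same way.

\emph{Output.} For each $a\in\F_q$, apply the product construction to the following procedures. The procedure $\Pi$ adds $1$ to $u$ if $v_0=a$. The procedure $\Pi'$ adds $\Phi_x(0)$ to $v_0$, adds $\chi(v_0-a)$ to $u'$, and subtracts $\Phi_x(0)$ from $v_0$. Only $a=v_0$ contributes, so $\chi(\Phi_x(0))$ is added to $c$.

\emph{Space.} A pending call at a Boolean gate keeps $O(1)$ bits on the stack. A pending call at a register gate also keeps $\theta,a,\xi$ and an instruction number, which take $O(\log M)$ bits. Gate names are not kept: the current gate is found by following the stack from the root. All other work is done between recursive calls, in a common scratch area of $O(K+\log M)$ bits.
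\end{proof}

\begin{lemma}[Functions of few bits]\label{lem:word}
A Boolean function of $B\ge2$ bits which is computable in space $K\ge B$ is the value of a register gate described in space $K$, with $B+1$ instructions, $q=O(B^2)$ and $R\log(qR)=O(B)$.
\end{lemma}

\begin{proof}
Let $w=\lceil\log_2B\rceil$, $R=1+\lceil B/w\rceil$, and let $q$ be the least prime above $2B^2+1$. Load the inputs into $v_2,\dots,v_R$ as the binary digits of integers in $[0,2^w)$. Then add $\varphi(v_2,\dots,v_R)$ to $v_1$, where $\varphi$ is the Lagrange interpolation polynomial of the function on the grid $[0,2^w)^{R-1}$. Its total degree is less than $2B^2$. It is evaluated in space $O(K)$ by running through the grid. Take $\chi(0)=0$ and $\chi(1)=1$.
\end{proof}

\section{The generic expansion method}

This section is algebraic, and all its computations are exact.

\begin{definition}[Expansion problem]
An instance of dimension $D$, degree $k$ and order $P\ge2$ is a list of operations. They are applied in turn to a vector $z\in\Q[[\lambda]]^D$ which is initially $0$. An operation is either
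\begin{itemize}
\item a \emph{jump} $z\mapsto z+\lambda g(z)$, or
\item a \emph{flow} $z\mapsto\zeta(1)$, where $\zeta\in\Q[\sigma][[\lambda]]^D$ satisfies $\zeta(0)=z$ and $\partial_\sigma\zeta=\lambda g(\sigma,\zeta)$.
\end{itemize}
Each component of each $g$ is written as a sum of products of $k$ affine forms in $z$, possibly constant. Their coefficients are in $\Q$ for a jump and in $\Q[\sigma]$ for a flow, and are written densely. The output is the final $z$ modulo $\lambda^P$. The size $M$ of the instance is its bit length plus $P$.
\end{definition}

\begin{lemma}[Reduction to integer jumps]\label{lem:euler}
An instance reduces, by elementary operations, to $\poly(M)$ instances with the same $D,k,P$ which contain only jumps with integer coefficients.

Suppose moreover that the first operation is a jump with constant $g=2^{-\beta}X-a$, where $X\in\Z^D$. Then the sum of the $P$ output coefficients is $Z(X)/H$, where $Z$ is a vector of integer polynomials and $H$ is a positive integer. The integer $H$ does not depend on $X$ and is computed by elementary operations.
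\end{lemma}

\begin{proof}
Replace each flow by the $\ell$ Euler steps $z\mapsto z+\lambda h\,g(ih,z)$, $0\le i<\ell$, where $h=1/\ell$. These are jumps. Let $E$ be one more than the largest degree in $\sigma$ of any $g$.

By Faulhaber's formula, $h\sum_{i<\sigma/h}(ih)^e$ is a polynomial in $(\sigma,h)$ of total degree $e+1$, equal to $\int_0^\sigma u^e\,du$ at $h=0$. Also, $z$ has no constant term, so the coefficient of $\lambda^j$ in $\lambda g(\sigma,z)$ involves only products of coefficients of $z$ whose indices add up to $j-1$. We now use induction on $j$ and on the position in the list. It shows that the coefficient of $\lambda^j$ in the Euler iterate at a grid time $\sigma$ is a polynomial in $(\sigma,h)$ of total degree at most $jE$, whose value at $h=0$ is the exact coefficient. The output is thus obtained by Lagrange extrapolation to $h=0$ from $\ell=1,\dots,PE$.

In each of these instances, let $H_0$ be the product of all denominators. Substituting $H_0^k\lambda$ for $\lambda$ amounts to multiplying every affine form by $H_0$. This makes the data integral, and multiplies the $j$-th output coefficient by $H_0^{kj}$. Neither $H_0$ nor the extrapolation weights depend on $X$, and integer jumps use only ring operations. This proves the second statement.
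\end{proof}

We are left with a recurrence with integer data, whose size we again call $M$:
\begin{equation}\label{eq:rec}
z^*_0=0,\qquad z^*_{i+1}=z^*_i+\lambda g_i(z^*_i)\qquad(0\le i<J).
\end{equation}
Let $\Gamma=1+\sum_i\Sigma g_i$. For $|\lambda|\le1/\Gamma$, induction gives $\norm{z_i^*}\le1$. By Cauchy's estimate, the coefficient of $\lambda^j$ has norm at most $\Gamma^j$, so the output has $\poly(M)$ bits. It is therefore enough to compute it over $\F_q$ for primes $q\le\poly(M)$. We may take these primes larger than any fixed polynomial in $M$.

Running \eqref{eq:rec} at a point $\lambda\in\F_q$ takes little space. But the degree of $z_J^*$ may be exponential in $J$, so we cannot interpolate. Newton's method produces a polynomial of much smaller degree with the same first $P$ coefficients. Put
\[
A_i(z)=I+\lambda\Jac g_i(z),\quad U_0^*=I,\quad U_{i+1}^*=A_i(z_i^*)U_i^*,\quad V_i^*=(U_i^*)^{-1}.
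\]
A \emph{table} is a family $(z_i,U_i,V_i)_{0\le i\le J}$ over $\F_q[\lambda]$ with $z_0=0$ and $U_0=I$. It has \emph{order} $\nu$ if it agrees with $(z_i^*,U_i^*,V_i^*)$ modulo $\lambda^\nu$. The constant table $(0,I,I)$ has order $1$. A \emph{round} produces a new table by the formulas
\begin{equation}\label{eq:round}
\begin{aligned}
S_i&=\sum_{l<i}V_{l+1}\big(z_l+\lambda g_l(z_l)-z_{l+1}\big), & z_i^+&=z_i+U_iS_i,\\
T_i&=\sum_{l<i}V_{l+1}\big(A_l(z_l^+)U_l-U_{l+1}\big), & U_i^+&=U_i+U_iT_i,\\
&& V_i^+&=2V_i-V_iU_i^+V_i .
\end{aligned}
\end{equation}

\begin{lemma}[A round doubles the order]\label{lem:newton}
A round turns a table of order $\nu$ into a table of order $2\nu$.
\end{lemma}

\begin{proof}
We work modulo $\lambda^{2\nu}$. Put $e_i=z_i^*-z_i$ and $\varepsilon_i=z_i+\lambda g_i(z_i)-z_{i+1}$. Both are divisible by $\lambda^\nu$. We have $e_0=0$ and $e_{i+1}\equiv A_i(z_i^*)e_i+\varepsilon_i$, so
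\[
e_i\equiv U_i^*\sum_{l<i}V_{l+1}^*\varepsilon_l\equiv U_i\sum_{l<i}V_{l+1}\varepsilon_l=U_iS_i .
\]
Hence $z_i^+\equiv z_i^*$. The difference $U_i^*-U_i$ satisfies the same recurrence, with $\varepsilon_i$ replaced by $A_i(z_i^+)U_i-U_{i+1}$, which is also divisible by $\lambda^\nu$. Hence $U_i^+\equiv U_i^*$. Finally, $I-U_i^+V_i^+=(I-U_i^+V_i)^2\equiv0$.
\end{proof}

\begin{theorem}[Complexity of the expansion problem]\label{th:exp}
The expansion problem can be solved
\begin{enumerate}
\item[(a)] in time $\poly(M)$ and, simultaneously, space $O(D^2\log^2M)$;
\item[(b)] by circuits of size $\poly(M)$ and depth $O(\log P\log M)$, hence in space $O(\log^2M)$;
\item[(c)] in space $O(\log^{4/3}M)$ when $D$ and $k$ are bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
By the above, it suffices to perform $\lceil\log_2P\rceil$ rounds over $\F_q$. A round modulo $\lambda^P$ is elementary, which gives (b).

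\emph{Proof of (a).} We do not reduce modulo $\lambda^P$. Instead, we modify the rounds so that the growth of the degree does not depend on $k$. Number them from $j=0$, and let $\delta_i^j$ be the correction $U_iS_i$ made in round $j$. It is divisible by $\lambda^{2^j}$. In round $j$ we have $z_i=\sum_{a<j}\delta_i^a$ and $z_i^+=\sum_{a\le j}\delta_i^a$.

In the expressions $g_i(z_i)$ and $\Jac g_i(z_i^+)$, replace each $\delta_i^a$ by $\mu^{2^a}\delta_i^a$, reduce modulo $\mu^{2^{j+1}}$, and set $\mu=1$. The terms discarded are divisible by $\lambda^{2^{j+1}}$, so the order still doubles.

We claim that the table entering round $j$ has degree at most $\Delta=17^j$ in $\lambda$. Assume this up to $j$. For $a<j$ we then have $\deg\delta_i^a\le17^{a+1}\le2^a\cdot2\Delta/2^j$. So a product of such corrections which is not discarded has degree at most $4\Delta$. By \eqref{eq:round}, $\deg\delta_i^j\le7\Delta$. A term which is not discarded contains at most one factor from $\delta_i^j$, so the modified $A_i(z_i^+)$ has degree at most $12\Delta$. Then $\deg U_i^+\le15\Delta$ and $\deg V_i^+\le17\Delta$, which proves the claim.

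The last table thus has degree at most $17P^5$, which we may assume to be less than $q$. It is enough to evaluate its entry $z_J$ at each $\lambda\in\F_q$ and to interpolate. For a given $\lambda$, we run through $i=0,\dots,J$ once and perform all rounds together. We store only the table entries and the sums with indices $i$ and $i+1$. These are $O(D^2\log P)$ elements of $\F_q$. Each new element is obtained from stored ones by elementary operations, including the computation with polynomials in $\mu$. This proves (a).

\emph{Proof of (c).} We use the unmodified rounds, in \emph{stages} of $r=\lceil\log^{2/3}M\rceil$ rounds, and reduce modulo $\lambda^P$ after each stage. There are $h=O(\log^{1/3}M)$ stages. We express each stage as elementary operations, followed by one layer of register gates, followed by elementary operations.

The formulas \eqref{eq:round} have degree at most some constant $C$ in $\lambda$ and the table entries. So the output of a stage has degree at most $C^rP$ in $\lambda$, and we take $q$ larger than this. Evaluation and interpolation reduce the stage to the case where $\lambda$ is an element of $\F_q$.

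Now lift $\lambda$, the table entries and the coefficients of the expanded polynomials $g_i$ to integers in $[0,q)$, and consider the $r$ rounds over $\Z$. The lifted numbers and $J$ have $O(\log M)$ bits, and each round multiplies this bound by at most a constant. The results therefore have $2^{O(r)}\log M=2^{O(r)}$ bits. They are determined by their residues modulo primes $q'$ with
\[
C^r+1<q'\le2^{O(r)}.
\]
Recovering them and reducing them modulo $q$ is elementary.

It remains to compute one bit of one coordinate of the output entry of index $i_0$, modulo $q'$, by a register gate over $\F_{q'}$. The inputs of the gate are the bits of the lifted table. Its $O(r)$ registers are $v_1$, two buffers which can each hold a table entry, and the running sums $S,T$ of each of the $r$ rounds. For $i=0,\dots,i_0-1$, the gate does the following.
\begin{enumerate}
\item It adds the input entries of indices $i$ and $i+1$ to the buffers, by loads.
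\item In one move, it advances all sums from index $i$ to index $i+1$ according to \eqref{eq:round}. The entries of the intermediate tables are computed from the buffers and the sums.
\item It subtracts what it added in the first step, by loads.
\end{enumerate}
Finally, it loads the entry of index $i_0$ and adds the required output coordinate to $v_1$. The map $\chi$ selects the required bit.

Order the sums by round, with $S$ before $T$. The move adds to each sum a function of the buffers and of earlier sums, so it is a bijection. From the initial content $\tau=0$, the gate computes the right value. For general $\tau$, the buffers always have degree $1$ in $\tau$. Each sum is its initial content plus terms given by \eqref{eq:round}, and adding up terms does not raise the degree. By induction on $j$, the entries computed after $j$ rounds have degree at most $C^j$ in $\tau$, for every $i$. Hence $\deg\Phi_x\le C^r<q'-1$, as required.

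The registers take $O(r\log(q'r))=O(r^2)$ bits. The whole circuit has size $\poly(M)$ and is described in space $r^2+\log M$. Lemma~\ref{lem:shared} evaluates it in space $O(r^2+h\log M)=O(\log^{4/3}M)$.
\end{proof}

\section{The adaptive algorithm}

We first make \eqref{eq:pivp} homogeneous, so that changing the time step amounts to rescaling the state. Put $D=d+1$ and
\[
Y=(1,y),\qquad \kappa=48k\,\Sigma p,\qquad f(w,v)=\kappa^{-1}\big(0,\,w^kp(v/w)\big).
\]
Then $f$ is a homogeneous polynomial map of degree $k$, with $\Sigma f=1/(48k)$ and $Y'=\kappa f(Y)$. Also put
\[
\rho=\frac1{4k},\qquad \eta_m=\rho\,64^{-m},\qquad \B_j=\{z\in\C^D:\norm z\le1+j\rho\}.
\]
Since $(1+1/k)^k<3$, the map $f$ is bounded by $\rho/4$ on $\B_4$ and is $\frac1{16}$-Lipschitz there. The same holds for any $\tilde f$ obtained by truncating the coefficients of $f$. Let $\phi_a$ and $\tilde\phi_a$ be the solutions of $\phi'=f(\phi)$ and $\tilde\phi'=\tilde f(\tilde\phi)$ with initial value $a$.

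\begin{lemma}[One step]\label{lem:step}
Let $a,a'\in\B_2$, and let $\alpha$ be the Taylor polynomial of degree $\omega\ge1$ of $\tilde\phi_a$ at $0$. For $0\le\sigma\le1$ we have $\norm{\tilde\phi_a(\sigma)-a}\le\rho/4$, $\alpha(\sigma)\in\B_3$, and
\begin{gather}
\norm{\tilde\phi_a(\sigma)-\phi_{a'}(\sigma)}\le\tfrac43\Big(\norm{a-a'}+\sup_{\B_4}\norm{f-\tilde f}\Big),\label{eq:stab}\\
\norm{\alpha(\sigma)-\tilde\phi_a(\sigma)}\le\tfrac13\rho\,4^{-\omega},\qquad
\norm{\tilde f(\alpha(\sigma))-\alpha'(\sigma)}\le\rho\,4^{-\omega}.\label{eq:taylor}
\end{gather}
\end{lemma}

\begin{proof}
By Picard's theorem, $\tilde\phi_a$ is holomorphic on $|\sigma|\le4$, takes values in $\B_3$ there, and satisfies $\norm{\tilde\phi_a'}\le\rho/4$. Gr\"onwall's inequality gives \eqref{eq:stab}, since $e^{1/16}<4/3$. By Cauchy's estimate, the $j$-th Taylor coefficient of $\tilde\phi_a'$ has norm at most $\rho\,4^{-j-1}$. So $\norm{\alpha'-\tilde\phi_a'}\le\rho\,4^{-\omega}/3$ on $[0,1]$. Integration gives the first bound in \eqref{eq:taylor}, and hence $\alpha(\sigma)\in\B_3$. The second bound follows from the Lipschitz estimate.
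\end{proof}

Write $F(a)=\phi_a(1)$. By \eqref{eq:stab}, for $0<c\le3/2$ the map $x\mapsto F(cx)$ is $2$-Lipschitz on the set where $cx\in\B_2$.

\begin{definition}[Guide]
A guide of length $m$ for $x\in\R^D$ consists of factors $c_0,\dots,c_{m-1}\in[\frac12,\frac32]$ and points $a_0,\dots,a_{m-1}$. They are dyadic, with $O(m+\log k)$ bits per coordinate. The \emph{orbit} $x_0=x$, $x_{i+1}=F(c_ix_i)$ must satisfy
\[
\big|\,\norm{c_ix_i}-1\big|\le\rho\quad\text{and}\quad\norm{a_i-x_i}\le\eta_m\qquad(0\le i<m).
\]
The \emph{slack} of the guide is the largest of the numbers $|\,\norm{c_ix_i}-1|$.
\end{definition}

A guide lets us compute its orbit to any accuracy. Let $P\ge m$. Truncate the coefficients of $f$ to $O(P+\log s)$ bits, so that $\norm{f-\tilde f}\le\eta_P$ on $\B_4$. Let $\alpha_i$ be the Taylor polynomial of degree $3m$ of $\tilde\phi_{c_ia_i}$, and put $\bar a_0=a_0$ and $\bar a_{i+1}=\alpha_i(1)$. For $\tilde x\in\Q^D$, consider the following instance of the expansion problem. A first jump gives $z_0=\lambda(\tilde x-a_0)$. Then $z_{i+1}$ is obtained from $z_i$ by a jump followed by a flow:
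\begin{equation}\label{eq:homotopy}
\begin{aligned}
z&\mapsto z+\lambda\big((c_i-1)z+c_i(\bar a_i-a_i)\big),\\
\partial_\sigma\zeta&=\lambda\big(\tilde f(\alpha_i(\sigma)+\zeta)-\alpha_i'(\sigma)\big).
\end{aligned}
\end{equation}
Let $Q_i(\tilde x)$ be $\bar a_i$ plus the sum of the first $P+2$ coefficients of $z_i$. We call the computation of $Q_0(\tilde x),\dots,Q_m(\tilde x)$ a \emph{refinement of order $P$}.

The coefficients of $\alpha_i$ come from the single flow $\partial_\sigma\zeta=\lambda\tilde f(c_ia_i+\zeta)$, whose result is $\tilde\phi_{c_ia_i}(\lambda)-c_ia_i$. So a refinement consists of elementary operations and two successive batches of expansion problems. These have order $O(P)$, and size $\poly(P+s)$ when $\tilde x$ has that many bits.

\begin{lemma}[Refinement is correct]\label{lem:refine}
If $\norm{\tilde x-x}\le\eta_P$, then $\norm{Q_i(\tilde x)-x_i}\le\rho\,2^{-P}$ for $0\le i\le m$.
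\end{lemma}

\begin{proof}
Let $\eta=\eta_m$. We have $c_ia_i\in\B_2$, so Lemma~\ref{lem:step} gives
\[
\norm{\bar a_{i+1}-x_{i+1}}\le\tfrac13\eta+\tfrac43\big(\tfrac32\eta+\eta\big)\le4\eta .
\]
Hence $\norm{\bar a_i-a_i}\le5\eta$ for $i<m$.

Now let $\lambda$ be a complex number with $|\lambda|\le2$. Then $\norm{z_0}\le4\eta$. The jump in \eqref{eq:homotopy} sends $z_i$ to a vector of norm at most $2\norm{z_i}+15\eta$. During the flow, as long as $\norm\zeta\le\rho$, the point $\alpha_i+\zeta$ lies in $\B_4$, and \eqref{eq:taylor} gives $\norm{\partial_\sigma\zeta}\le\frac18\norm\zeta+2\eta$. Thus
\[
\norm{\zeta(\sigma)}\le e^{1/8}(2\norm{z_i}+17\eta)\le3\norm{z_i}+20\eta .
\]
By induction, $\norm{z_i}+10\eta\le14\cdot3^i\eta$, and all the vectors involved have norm at most $14\cdot3^m\eta<\rho$. So the condition $\norm\zeta\le\rho$ never fails.

Each $z_i$ is therefore holomorphic and bounded by $\rho$ on $|\lambda|\le2$, and its Taylor series is the formal solution. Cauchy's estimate gives
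\[
\norm{Q_i(\tilde x)-\tilde x_i}\le\rho\,2^{-P-1},\qquad\text{where }\tilde x_i=\bar a_i+z_i|_{\lambda=1}.
\]
At $\lambda=1$, the function $\alpha_i+\zeta$ is the solution $\tilde\phi_{c_i\tilde x_i}$, and $\tilde x_0=\tilde x$. By \eqref{eq:stab},
\[
\norm{\tilde x_{i+1}-x_{i+1}}\le2\norm{\tilde x_i-x_i}+2\eta_P
\]
as long as $c_i\tilde x_i\in\B_2$. By induction this condition holds throughout, and $\norm{\tilde x_i-x_i}\le3\cdot2^i\eta_P\le\rho\,2^{-P-1}$.
\end{proof}

It remains to find guides. An \emph{$m$-planner with slack $\theta$} is a procedure which, given any $x\in\R^D$ with $\frac34\le\norm x\le\frac54$, returns a guide of length $m$ for $x$ with slack at most $\theta$. It may read only the sign and the first $O(m+\log k)$ bits of each coordinate of $x$.

There is an elementary $1$-planner with slack $\rho/2$. It takes for $a_0$ a truncation of $x$, and for $c_0$ a truncation of $1/\norm{a_0}$, both with error at most $\eta_1$. Algorithm~\ref{alg:chain} builds longer planners from shorter ones.

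\begin{algorithm}
\caption{Concatenation of guides}\label{alg:chain}
\begin{algorithmic}[1]
\Require a $b$-planner $\mathcal P$, a multiple $m$ of $b$, a point $x$
\Function{Chain}{$\mathcal P,m,x$}
\State $P:=7m+1$ and $u_0:=x$
\For{$j=0,\dots,m/b-1$}
\State $G:=\mathcal P(u_j)$
\State $\tilde u:=u_j$ truncated with error at most $\eta_P$
\State compute $Q_0(\tilde u),\dots,Q_b(\tilde u)$ by a refinement of $G$ of order $P$
\State truncate these points with error at most $\rho\,2^{-P}$
\State output the factors of $G$ and the first $b$ points
\State $u_{j+1}:=$ the last point
\EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Concatenation is correct]\label{lem:chain}
If $\mathcal P$ has slack $\theta$ and $\theta+2\eta_m\le\rho$, then $\operatorname{Chain}(\mathcal P,m,\cdot)$ is an $m$-planner with slack $\theta+2\eta_m$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\rho\,2^{-7m}$. By Lemma~\ref{lem:refine}, the points computed in iteration $j$ are within $\varepsilon$ of the orbit of $u_j$. In particular,
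\[
\big|\,\norm{u_{j+1}}-1\big|\le\rho+\rho/4+\varepsilon\le\tfrac14,
\]
so the next call to $\mathcal P$ is legal.

For $jb\le i<(j+1)b$, let $\hat x_i$ be the point of index $i-jb$ in the orbit of $u_j$. Then $\hat x_0=x$ and $\norm{\hat x_{i+1}-F(c_i\hat x_i)}\le\varepsilon$. Let $(x_i)$ be the orbit of $x$ under all the factors output. By induction, $c_ix_i\in\B_2$ and $\norm{\hat x_i-x_i}\le(2^i-1)\varepsilon$. So the points output are within $2^m\varepsilon=\eta_m$ of the $x_i$, and the slack is at most $\theta+\frac32\eta_m$. Only $O(m+\log k)$ bits of each coordinate of $x$ are read.
\end{proof}

\begin{lemma}[Complexity of finding a guide]\label{lem:guide}
Let $m=O(N)$ be a power of two. A guide of length $m$ for $x=Y(0)/\norm{Y(0)}$ can be computed
\begin{enumerate}
\item[(a)] in time $\poly(N)$ and, simultaneously, space $O(dm+d^2\log^2N)$;
\item[(b)] by circuits of size $\poly(N)$ and depth $O(m\log s+\log N)$;
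\item[(c)] in space $O\big(\sqrt{dm\log(ms)}+d\log(ms)+\log^2(ms)+\log N\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The list of monomials of $f$, and the required bits of $x$ and of the coefficients of $f$, are obtained from the input by elementary operations. This costs depth or space $O(\log N)$. All other data have size $\poly(m+s)$.

(a) Apply Chain to the $1$-planner. The slack is at most $\rho/2+\rho/32$. We store $u_j$ and $u_{j+1}$, which take $O(d(m+\log k))$ bits, and perform the refinements by Theorem~\ref{th:exp}(a).

(b) Define the $m$-planner recursively, by applying Chain to the $(m/2)$-planner. Its slack is at most $\rho/2+2\sum_{j\ge1}\eta_{2^j}<\rho$. By Theorem~\ref{th:exp}(b), its depth $h(m)$ satisfies
\[
h(1)=O(\log s),\qquad h(m)\le2h(m/2)+O(\log m\log(ms)).
\]
Hence
\[
h(m)=O\Big(m\log s+\sum_{j\ge1}\frac{m}{2^j}\,j\,(j+\log s)\Big)=O(m\log s).
\]
There are $O(m)$ refinements, so the size is polynomial.

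(c) Let $b\le m$ be a power of two. Let $\mathcal P$ be the $b$-planner of part (a), with its refinements now performed by Theorem~\ref{th:exp}(b). Put
\[
B=d\big(b+\log(ms)\big),\qquad K=B+\log^2(ms)+\log N .
\]
Then $\mathcal P$ reads $O(B)$ bits of its argument and runs in space $O(K)$. The planner $\operatorname{Chain}(\mathcal P,m,\cdot)$ has slack at most $\rho/2+\rho/16$. We cannot afford to store $u_j$, so we express each iteration of its loop as a circuit.

Write $\tilde u=2^{-\beta}X$, where $X\in\Z^D$ and $\beta$ depends only on $m$ and $k$. By Lemma~\ref{lem:euler},
\[
Q_i(\tilde u)=Z_{G,i}(X)/H_{G,i}.
\]
Here $Z_{G,i}$ is a vector of integer polynomials, and $H_{G,i}$ is a positive integer of $\poly(m+s)$ bits which does not depend on $X$. At the point $X$ which actually occurs, $\norm{Q_i(\tilde u)}\le2$. So $Z_{G,i}(X)$ is determined by its residues modulo primes $q\le\poly(m+s)$.

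The residue $Z_{G,i}(X)\bmod q$ depends only on the bits of $u_j$ read by $\mathcal P$ and on $X'=X\bmod q$. Together these are $O(B)$ bits. From them we compute the residue in space $O(K)$: we run $\mathcal P$, compute $Q_i(2^{-\beta}X')$ exactly by Theorem~\ref{th:exp}(b), multiply by $H_{G,i}$, and reduce modulo $q$. It does not matter that $2^{-\beta}X'$ is far from $u_j$, since $Q_i$ is defined algebraically. The integer $H_{G,i}$ and the factors of $G$ are computed from the same bits in the same space. If the leading bits are not those of a point of norm in $[\frac34,\frac54]$, we let all these functions be $0$. By Lemma~\ref{lem:word}, each of their bits is the value of a register gate.

An iteration thus has three layers. The first reduces $X$ modulo the primes. The second consists of these register gates. The third performs Chinese remaindering, division by $H_{G,i}$ and truncation. The first and third layers are elementary, and so have depth $O(\log(ms))$. The circuit for all $m/b$ iterations has size $\poly(m+s)$, and Lemma~\ref{lem:shared} evaluates it in space
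\[
O\Big(db+d\log(ms)+\log^2(ms)+\log N+\frac mb\log(ms)\Big).
\]
To conclude, take for $b$ the power of two in $[1,m]$ closest to $\sqrt{m\log(ms)/d}$.
\end{proof}

We now return to the original time variable. Given a guide for $x=Y(0)/\norm{Y(0)}$, define the rational numbers
\begin{equation}\label{eq:times}
\gamma_i=\frac{c_0\cdots c_i}{\norm{Y(0)}},\qquad t_0=0,\qquad t_{i+1}=t_i+\frac{\gamma_i^{k-1}}{\kappa}.
\end{equation}
They are computed exactly by elementary operations.

\begin{lemma}[Relationship between $m$ and $\Lambda$]\label{lem:time}
The solution $y$ exists on $[0,t_m]$, and
\begin{equation}\label{eq:back}
\gamma_i\,Y\big(t_i+\sigma(t_{i+1}-t_i)\big)=\phi_{c_ix_i}(\sigma)\qquad(0\le i<m,\ 0\le\sigma\le1).
\end{equation}
If $m\ge96\Lambda$, then $t_m\ge t$.
\end{lemma}

\begin{proof}
Since $f$ is homogeneous of degree $k$, the function
\[
u\mapsto\gamma_i^{-1}\phi_{c_ix_i}\big(\kappa\gamma_i^{1-k}(u-t_i)\big)
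\]
solves $Y'=\kappa f(Y)$ on $[t_i,t_{i+1}]$. It goes from $c_ix_i/\gamma_i$ to $x_{i+1}/\gamma_i$. These pieces fit together and the first one starts at $Y(0)$, which proves \eqref{eq:back}.

On $[t_i,t_{i+1}]$ we have $\gamma_i\norm Y\ge1-2\rho$. As $\norm Y=\max(1,\norm y)$, the integral in \eqref{eq:Lambda}, taken over this interval, is at least
\[
\tfrac1{48}\big(1-\tfrac1{2k}\big)^{k-1}\ge\tfrac1{96}.
\]
So $t_m<t$ implies $m<96\Lambda$.
\end{proof}

As in \cite{PG16}, the unknown length is found by doubling. This gives Algorithm~\ref{alg:solve}.

\begin{algorithm}
\caption{Solving a PIVP}\label{alg:solve}
\begin{algorithmic}[1]
\Function{Solve}{$p,y_0,t,n$}
\State $x:=Y(0)/\norm{Y(0)}$ and $m:=1$
\Repeat
\State $m:=2m$
\State $G:=$ a guide of length $m$ for $x$\Comment{Lemma~\ref{lem:guide}}
\Until{$t_m\ge t$}
\State find $i<m$ and $\sigma\in[0,1]$ with $t=t_i+\sigma(t_{i+1}-t_i)$
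\State $P:=n+m+\lceil\log_2\norm{Y(0)}\rceil$
\State $\tilde x:=x$ truncated with error at most $\eta_P$
\State $\hat x:=Q_i(\tilde x)$, by a refinement of $G$ of order $P$
\State $\alpha:=$ the Taylor polynomial of degree $P$ of $\tilde\phi_{c_i\hat x}$\Comment{same $\tilde f$}
\State\Return the last $d$ coordinates of $\alpha(\sigma)/\gamma_i$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness and complexity of Solve]\label{th:main}
Assume that the solution $y$ of \eqref{eq:pivp} exists on $[0,t]$. Then $\operatorname{Solve}(p,y_0,t,n)$ returns a rational vector within $2^{-n}$ of $y(t)$. It can be implemented
\begin{enumerate}
\item[(a)] in time $\poly(N)$ and, simultaneously, space $O(d\Lambda+d^2\log^2N)$;
\item[(b)] by circuits of size $\poly(N)$ and depth $O(\Lambda\log s+\log^2N)$;
\item[(c)] in space $O\big(\sqrt{d\Lambda\log(s\Lambda)}+d\log(s\Lambda)+\log^2N\big)$;
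\item[(d)] in space $O(\sqrt{\Lambda\log\Lambda}+\log^{4/3}N)$ when $d$ and $k$ are bounded.
\end{enumerate}
In (a), (c) and (d), no bound on $\Lambda$ is supplied. In (b) there is one circuit for each $m$, which returns a correct result or reports that $t_m<t$. The circuit for the least power of two $m\ge96\Lambda$ returns a result and has the stated size and depth.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:time}, the loop stops with $m<192\Lambda$. By Lemma~\ref{lem:refine}, $\norm{\hat x-x_i}\le\rho\,2^{-P}$, so $c_i\hat x\in\B_2$. Lemma~\ref{lem:step} and \eqref{eq:back} give
\[
\norm{\alpha(\sigma)-\gamma_iY(t)}\le\tfrac13\rho\,4^{-P}+2\rho\,2^{-P}+\tfrac43\eta_P\le2^{-P}.
\]
Since $1/\gamma_i\le2^m\norm{Y(0)}$, the result is within $2^{-n}$ of $y(t)$. This also holds for any larger $P$, so a circuit may use the bit length of $y_0$ in place of $\lceil\log_2\norm{Y(0)}\rceil$.

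Apart from the guides, the algorithm consists of elementary operations and three successive batches of expansion problems. These have dimension $d+1$, degree $k$ and size $\poly(N)$. Only $m$ is stored between iterations of the loop. The parts are composed as in Section~\ref{sec:model}, so the guide is never stored.

Part (a) now follows from Lemma~\ref{lem:guide}(a) and Theorem~\ref{th:exp}(a). Part (b) follows from Lemma~\ref{lem:guide}(b) and Theorem~\ref{th:exp}(b). Part (c) follows from Lemma~\ref{lem:guide}(c) and Theorem~\ref{th:exp}(b). If $d$ and $k$ are bounded, then so is $s$, and the bound of Lemma~\ref{lem:guide}(c) becomes $O(\sqrt{\Lambda\log\Lambda}+\log N)$. With Theorem~\ref{th:exp}(c), this proves (d).
\end{proof}

\section{Conclusion and future work}

We have shown that a polynomial differential equation can be solved over an unbounded domain without ever storing its state at full precision. For a fixed system, the memory grows like the square root of the pseudo-length, up to a logarithmic factor, and the parallel time grows linearly. The accuracy adds only a polylogarithmic term to each.

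Two features of these bounds are unlikely to disappear. PIVPs with polynomially bounded time and norm capture polynomial time \cite{BGP17}, so a space bound polylogarithmic in $\Lambda$ and $N$ would place P in polylogarithmic space. Also, the linear system $v_0'=0$, $v_j'=A_jv_{j-1}$, with $v_j(0)=0$ for $j\geq1$, has the solution $v_j(t)=A_j\cdots A_1v_0\,t^j/j!$. For integer matrices and a coordinate vector $v_0$, we can take $t$ so small that $\Lambda\le3$, and recover the product from polynomially many bits. Lowering the term $\log^2N$ in Theorem~\ref{th:main}(b), for unbounded dimension, would thus lower the known depth of iterated matrix multiplication.

Several questions remain open. The best possible dependence on the accuracy, for a fixed system, would be logarithmic space. We do not reach it: our exponent $4/3$ comes from balancing $r^2$ bits of registers against the counters of $(\log M)/r$ nested passes. We also do not know whether space $\Lambda^{1-\varepsilon}$ is compatible with polynomial time. Finally, we have not tried to optimize the exponent of the running time, and, as in \cite{PG16}, our parameter is a pseudo-length rather than the arc length of the curve.

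\end{document}
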